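\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Spherical actions on flag varieties: a short proof]
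{A short proof of the classification of spherical actions on flag
varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avdeev and Petukhov determined the connected reductive subgroups of
$\GL(V)$ that act spherically on a variety of flags in~$V$ other than
a projective space. We prove their theorem by linear algebra and
dimension counts, without the classifications of spherical modules
and of spherical double flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

All groups and varieties below are defined over an algebraically
closed field $\FF$ of characteristic~$0$, whose multiplicative group
is written~$\FF^\times$.

An irreducible variety acted on by a connected reductive group $K$ is
called \textit{$K$-spherical} when it contains an open orbit of a
Borel subgroup of~$K$. We are interested in the following varieties.
Take a vector space $V$ of dimension $d$ and a \textit{composition}
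$\mathbf a=(a_1,\ldots,a_s)$ of~$d$, that is, a sequence of positive
integers with sum~$d$. The \textit{$V$-flag variety}
$\Fl_{\mathbf a}(V)$, also written $\Fl(a_1,\ldots,a_{s-1};V)$,
consists of the chains of subspaces
$0=F_0\subset F_1\subset\ldots\subset F_s=V$ with
$\dim F_i/F_{i-1}=a_i$. Special cases are the Grassmannians
$\Gr_k(V)=\Fl(k;V)$ and the projective space $\PP(V)=\Gr_1(V)$.

\begin{problem} \label{prob}
Determine the connected reductive subgroups $K\subset\GL(V)$ and the
compositions $\mathbf a$ for which $\Fl_{\mathbf a}(V)$ is
$K$-spherical.
\end{problem}

Let us review the work done on this problem.

1) For $\PP(V)$ it amounts to the classification of spherical
modules, which is due to Kac~\cite{Kac}, Benson and
Ratcliff~\cite{BR}, and Leahy~\cite{Lea}.

2) For Levi subgroups it amounts to the classification of spherical
double flag varieties; see Littelmann~\cite{Lit}, Magyar, Weyman, and
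Zelevinsky~\cite{MWZ}, and Stembridge~\cite{Ste}. Symmetric subgroups
are treated in~\cite{HNOO}.

3) Complex Grassmannians were studied by Biliotti and Gori~\cite{BG}
in the language of coisotropic actions of compact groups. They
descend through maximal subgroups and use the lists from~1) and
from~\cite{SK}. (Their tables differ in details from
Table~\ref{tab_main} below; for instance, the arXiv version excludes
$k=3$ in row~5 for semisimple~$K$.)

4) The general case was settled by Avdeev and Petukhov~\cite{AP1}.
They compare different flag varieties by means of Richardson orbits
and theorems of Knop~\cite{Kno} and Losev~\cite{Los} on Hamiltonian
actions. Then they go through the candidates using the
classifications 1) and~2), a theorem of Panyushev~\cite{Pan}, and
explicit generic stabilizers. Their later papers~\cite{AP2,AP3} use a
more convenient sphericity test, which again ends with a search in
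the list of spherical modules.

The purpose of this paper is to give a short proof of the main
theorem of~\cite{AP1} that uses none of these results. We first fix
the notation needed for the statement.

Two pairs consisting of a group and its module are
\textit{geometrically equivalent} if some linear isomorphism of the
modules matches the images of the groups. For a connected reductive
subgroup $K\subset\GL(V)$, write $K'$ for its derived subgroup and
$C$ for its connected center. Choose a decomposition
$V=V_1\oplus\ldots\oplus V_r$ into simple $K$-modules, and let $C$
act on $V_i$ by the character~$\chi_i$. Characters are written
additively.

\begin{theorem}[{\cite[Theorem~1.7]{AP1}}] \label{thm_main}
Let $s\ge2$, $a_1\le\ldots\le a_s$, and $\mathbf a\ne(1,d-1)$. For
$\Fl_{\mathbf a}(V)$ to be $K$-spherical it is necessary and
sufficient that

\textup{(1)} the pair $(K',V)$, up to geometric equivalence, and the
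tuple $(a_1,\ldots,a_{s-1})$ occur in a row of
Table~\textup{\ref{tab_main}};

\textup{(2)} the conditions on $C$ given in that row be fulfilled.
\end{theorem}

\begin{table}[ht]
\caption{} \label{tab_main}
\footnotesize
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
No. & $K'$ & $(a_1,\ldots,a_{s-1})$ & Conditions on $C$ & Note\\
\hline
\multicolumn{5}{|c|}{$s=2$}\\ \hline
1 & $\SL_n$ & $(k)$ & & $n\ge4$\\ \hline
2 & $\Sp_{2n}$ & $(k)$ & & $n\ge2$\\ \hline
3 & $\SO_n$ & $(k)$ & & $n\ge4$\\ \hline
4 & $\Spin_7$ & $(2)$ & & \\ \hline
5 & $\Sp_{2n}\times\SL_1$ & $(k)$ & & $n\ge2$\\ \hline
6 & $\SL_n\times\SL_m$ & $(k)$ & $\chi_1\ne\chi_2$ if $n=m=k$ &
$n\ge m\ge1$, $n+m\ge4$\\ \hline
7 & $\Sp_{2n}\times\SL_m$ & $(2)$ & $\chi_1\ne\chi_2$ if $m=2$ &
$n,m\ge2$\\ \hline
8 & $\Sp_{2n}\times\SL_m$ & $(3)$ & $\chi_1\ne\chi_2$ if $m\le3$ &
$n,m\ge2$\\ \hline
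9 & $\Sp_4\times\SL_m$ & $(k)$ & $\chi_1\ne\chi_2$ if $k=m=4$ &
$m,k\ge4$\\ \hline
10 & $\Sp_{2n}\times\Sp_{2m}$ & $(2)$ & $\chi_1\ne\chi_2$ &
$n\ge m\ge2$\\ \hline
11 & $\SL_n\times\SL_m\times\SL_1$ & $(k)$ &
\begin{tabular}{c}$(*)$ if $k=n$;\\
$\chi_2\ne\chi_3$ if $m\le k<n$\end{tabular} &
$n\ge m\ge1$, $n\ge2$\\ \hline
12 & $\SL_n\times\SL_m\times\SL_l$ & $(2)$ &
\begin{tabular}{c}$(*)$ if $n=2$;\\
$\chi_2\ne\chi_3$ if $n\ge3$, $m\le2$\end{tabular} &
$n\ge m\ge l\ge1$, $n\ge2$\\ \hline
13 & $\Sp_{2n}\times\SL_m\times\SL_l$ & $(2)$ &
\begin{tabular}{c}$(*)$ if $m\le2$;\\
$\chi_1\ne\chi_3$ if $m\ge3$, $l\le2$\end{tabular} &
$n\ge2$, $m\ge l\ge1$\\ \hline
14 & $\Sp_{2n}\times\Sp_{2m}\times\SL_l$ & $(2)$ &
\begin{tabular}{c}$(*)$ if $l\le2$;\\
$\chi_1\ne\chi_2$ if $l\ge3$\end{tabular} &
$n\ge m\ge2$, $l\ge1$\\ \hline
15 & $\Sp_{2n}\times\Sp_{2m}\times\Sp_{2l}$ & $(2)$ & $(*)$ &
$n\ge m\ge l\ge2$\\ \hline
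\multicolumn{5}{|c|}{$s\ge3$}\\ \hline
16 & $\SL_n$ & any & & $n\ge3$\\ \hline
17 & $\Sp_{2n}$ & $(1,a_2)$ & & $n\ge2$\\ \hline
18 & $\Sp_{2n}$ & $(1,1,1)$ & & $n\ge2$\\ \hline
19 & $\SL_n\times\SL_1$ & any & $\chi_1\ne\chi_2$ if $s=n+1$ &
$n\ge2$\\ \hline
20 & $\SL_n\times\SL_m$ & $(1,a_2)$ & $\chi_1\ne\chi_2$ if $n=1+a_2$ &
$n\ge m\ge2$\\ \hline
21 & $\SL_n\times\SL_2$ & $(a_1,a_2)$ &
$\chi_1\ne\chi_2$ if $n=4$, $a_1=a_2=2$ & $n\ge4$, $a_1\ge2$\\ \hline
22 & $\Sp_{2n}\times\SL_m$ & $(1,1)$ & $\chi_1\ne\chi_2$ if $m\le2$ &
$n\ge2$, $m\ge1$\\ \hline
23 & $\Sp_{2n}\times\Sp_{2m}$ & $(1,1)$ & $\chi_1\ne\chi_2$ &
$n\ge m\ge2$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab_main} is read as follows. In row~4, $V=\FF^8$ is the
spin module. In the other rows, $V_i$ is the tautological module of
the $i$-th factor of~$K'$, so a factor $\SL_1$ indicates a
one-dimensional summand. The symbol $(*)$ means that $\chi_2-\chi_1$
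and $\chi_3-\chi_1$ are linearly independent. The parameters in the
third column take all values allowed by the hypotheses of the
theorem. The assumption $a_1\le\ldots\le a_s$ is harmless
by~\cite[Theorem~1.6]{AP1}, which we reprove as
Proposition~\ref{prop_compare}(a).

The idea of our proof is as follows. Put $k=d-a_s$ and $W=\FF^k$. A
flag is given by an embedding $W\to V$, up to a parabolic subgroup
$Q\subset\GL(W)$. Instead of dividing $\Hom(W,V)$ by~$Q$, we divide
it by a Borel subgroup of~$K$, one summand at a time. A summand of
type $\SL$ leaves behind a flag in~$W$, and a summand of type $\Sp$
leaves a flag and a skew-symmetric form. Three observations then give
the theorem.

(i) In a spherical case these data have at most $\dim Q-1$
parameters. This inequality for $k\le4$, together with one explicit
invariant, yields condition~(1).

(ii) Outside row~5, the whole fourth column of the table is a single
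condition $\delta=0$, where $\delta$ is the number of extra
parameters that appear when the center is too small.

(iii) In sixteen of the twenty-three rows the data consist of at most
two flags and a line or a hyperplane, and $\GL(W)$ has an open orbit
on such configurations. The other seven rows take a few lines each.

Beyond the basic theory of algebraic groups, we quote three classical
facts: the finiteness of the number of Borel orbits in a spherical
variety, the sphericity of symmetric spaces, and the list of simple
modules of dimension less than that of a simple group. They are
stated in Theorems~\ref{thm_BV}, \ref{thm_Vust}, and~\ref{thm_small}.

Several ideas are borrowed. The plan of comparing flag varieties and
beginning with $\Gr_2(V)$ and $\Fl(1,1;V)$ comes from~\cite{AP1}, and
so do the statements, though not the proofs, of
Propositions~\ref{prop_compare} and~\ref{prop_structure}. The count
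in Lemma~\ref{lem_grass} goes back to Pyasetskii~\cite{Pya}, and the
criterion it gives is the Grassmannian case of a theorem of Aizenbud
and Gourevitch~\cite[Theorem~B]{AG}; on groups with finitely many
orbits in Grassmannians see also~\cite{GLMS}. The passage from flags
to $\Hom(W,V)$ is standard (see~\cite{SK}
and~\cite[Proposition~4.4]{AP1}), and taking the two quotients in the
opposite order is the idea of the Gelfand--MacPherson
correspondence~\cite{GM}.

The paper has the following structure. In \S\,\ref{sect_compare} we
compare the actions on different $V$-flag varieties. In
\S\,\ref{sect_tools} we compute the quotients mentioned above and
exhibit a few open orbits. Two known results are recalled in
\S\,\ref{sect_known}. Theorem~\ref{thm_main} is proved in
\S\,\ref{sect_proof}.

\subsection*{Basic notation and conventions}

Subgroups are closed, and Gothic letters stand for Lie algebras. The
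word ``generic'' refers to points of a dense open subset. We identify
$\FF^\times$ with the group of scalar operators. The variety of
complete flags in $W$ is denoted by $\Fl(W)$. Flags in $W^*$ are
identified with flags in $W$ by taking annihilators. We often use the
following fact: if $G$ is connected, $Q\subset G$ is a subgroup, and
$Y$ is an irreducible $G$-variety, then $G$ has an open orbit in
$G/Q\times Y$ exactly when $Q$ has one in~$Y$.

\section{Comparison of $V$-flag varieties} \label{sect_compare}

\begin{theorem}[\cite{Bri,Vin}] \label{thm_BV}
A Borel subgroup of $K$ has only finitely many orbits in a
$K$-spherical variety.
\end{theorem}

The converse is clear for irreducible varieties. Thus we may compare
finiteness of the number of orbits instead of sphericity, and this
can be done for an arbitrary group.

\begin{lemma} \label{lem_grass}
Let $\dim E=n$, $0\le p,p'\le n$, and $\min(p',n-p')\le\min(p,n-p)$.
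If a subgroup $H\subset\GL(E)$ has finitely many orbits in
$\Gr_p(E)$, then it has finitely many orbits in $\Gr_{p'}(E)$.
\end{lemma}

\begin{proof}
Orthogonal complements in $\mathfrak{gl}(E)$ are taken with respect
to the trace form. Put $X=\Gr_p(E)$ and
$$
Z=\{(U,x)\in X\times\mathfrak h^\perp\mid
\Img x\subset U\subset\Ker x\}.
$$
The fiber of $Z$ over $U\in X$ is $(\mathfrak h+\mathfrak
p_U)^\perp$, where $\mathfrak p_U\subset\mathfrak{gl}(E)$ is the
stabilizer of~$U$. Its dimension is the codimension of the orbit
$HU$. Let $X_j$ be the union of the $j$-dimensional orbits, a locally
closed subset of~$X$. Then $\dim Z\le\dim X$ if and only if
$\dim X_j\le j$ for all~$j$, that is, if and only if $H$ has finitely
many orbits in~$X$.

Now project $Z$ to $\mathfrak h^\perp$. The image is the union of the
sets
$$
N_\rho=\{x\in\mathfrak h^\perp\mid x^2=0,\ \operatorname{rk}x=\rho\},
\qquad 0\le\rho\le\min(p,n-p).
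$$
The fiber over $x\in N_\rho$ is $\Gr_{p-\rho}(\Ker x/\Img x)$, of
dimension $(p-\rho)(n-p-\rho)=\dim X-\rho(n-\rho)$. Hence $H$ has
finitely many orbits in $X$ if and only if
$\dim N_\rho\le\rho(n-\rho)$ for all $\rho\le\min(p,n-p)$. As
$N_\rho$ does not depend on~$p$, the lemma follows.
\end{proof}

\begin{proposition} \label{prop_compare}
Let $\Fl_{\mathbf a}(V)$ be $K$-spherical. Then so are

\textup{(a)} the varieties obtained by permuting the parts
of~$\mathbf a$;

\textup{(b)} the varieties $\Fl(b_1,\ldots,b_{s-1};V)$ with
$0\le b_i\le a_i$ \textup(zero entries being omitted\textup),
provided that $a_s$ is a largest part of~$\mathbf a$.
\end{proposition}

\begin{proof}
Let $B\subset K$ be a Borel subgroup. Suppose that $\mathbf a'$ is
obtained from $\mathbf a$ by replacing adjacent parts
$(a_i,a_{i+1})=(p,q)$ with nonnegative integers $(p',q')$ such that
$p'+q'=p+q$ and $\min(p',q')\le\min(p,q)$. Forgetting $F_i$ maps
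$\Fl_{\mathbf a}(V)$ and $\Fl_{\mathbf a'}(V)$ onto the same
variety~$Y$, with fibers $\Gr_p(E)$ and $\Gr_{p'}(E)$, where
$E=F_{i+1}/F_{i-1}$. The number of $B$-orbits in either total space
is finite if and only if it is finite in $Y$ and the stabilizer in
$B$ of every point of $Y$ has finitely many orbits in the fiber. By
Theorem~\ref{thm_BV} and Lemma~\ref{lem_grass}, $\Fl_{\mathbf a'}(V)$
is $K$-spherical.

Taking $(p',q')=(q,p)$ we get~(a). Hence the replacement may be
applied to any two parts. To get~(b), replace $(a_i,a_s)$ with
$(b_i,a_s+a_i-b_i)$ for $i=1,\ldots,s-1$ in turn; the last part stays
the largest.
\end{proof}

\section{Tools} \label{sect_tools}

In this section $W$ is a vector space of dimension $k\ge2$.

\subsection{Generic quotients}

If a group $H$ acts on an irreducible variety $M$, we let $c(H,M)$ be
the least codimension of an $H$-orbit, which is the codimension of a
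generic orbit. The following properties are evident:

(C1) $c(H,M)\ge c(H_1,M)\ge c(H,M)-\dim H_1/H$ if the action extends
to $H_1\supset H$;

(C2) $c(H,M_1\times M_2)\ge c(H,M_1)+c(H,M_2)$;

(C3) $c(H,M)\ge\dim Y$ if there is a dominant $H$-invariant rational
map from $M$ to~$Y$.

\begin{definition}
Let $H\times G$ act on an irreducible variety~$M$. A $G$-variety $Y$
is a \textit{generic quotient} of $M$ by $H$ if some dense open
$(H\times G)$-stable subset of $M$ admits a dominant $G$-equivariant
morphism to $Y$ whose nonempty fibers are the $H$-orbits.
\end{definition}

In this situation $c(H,M)=\dim Y$. Taking images and preimages of
orbits, we see that a subgroup $G_0\subset G$ has an open orbit in
$Y$ if and only if $H\times G_0$ has one in~$M$. If $Y_i$ is a
generic quotient of $M_i$ by~$H_i$, then $\prod Y_i$ is a generic
quotient of $\prod M_i$ by $\prod H_i$. For $M=\Hom(W,U)$ we take
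$G=\GL(W)$.

For a composition $\mathbf b=(b_1,\ldots,b_t)$ of $k$, let
$Q_{\mathbf b}\subset\GL(W)$ be the stabilizer of a point of
$\Fl_{\mathbf b}(W)$. We have
$\dim Q_{\mathbf b}=\sum_{i\le j}b_ib_j$.

\begin{lemma} \label{lem_frames}
Let $k<d$, let $X=\Fl(b_1,\ldots,b_t;V)$, and let $H\subset\GL(V)$ be
a subgroup.

\textup{(a)} $H$ has an open orbit in $X$ if and only if
$H\times Q_{\mathbf b}$ has one in $\Hom(W,V)$.

\textup{(b)} If $H$ has an open orbit in $X$ and
contains~$\FF^\times$, then $c(H,\Hom(W,V))\le\dim Q_{\mathbf b}-1$.

\textup{(c)} If $Y$ is a generic quotient of $\Hom(W,V)$ by~$H$, then
$H$ has an open orbit in $X$ if and only if $\GL(W)$ has one in
$\Fl_{\mathbf b}(W)\times Y$.
\end{lemma}

\begin{proof}
Sending an injective map $W\to V$ to the image of the flag fixed by
$Q_{\mathbf b}$ exhibits the $\GL(V)$-variety $X$ as a generic
quotient of $\Hom(W,V)$ by $Q_{\mathbf b}$. This gives~(a), and (c)
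follows from~(a). In~(b), take $\varphi$ in the open orbit of
$H\times Q_{\mathbf b}$. Then $\Hom(W,V)=\mathfrak
h\varphi+\varphi\mathfrak q_{\mathbf b}$, and both summands
contain~$\varphi$.
\end{proof}

\subsection{Quotients by Borel subgroups}

We write a map $\varphi\colon W\to\FF^n$ as a column $f$ of linear
forms $f_1,\ldots,f_n\in W^*$ and put $t=\min(n,k)$.

\begin{proposition} \label{prop_gl}
Let $T_n$ be a Borel subgroup of $\GL_n$. The variety of chains
$E_1\subset\ldots\subset E_t\subset W^*$ with $\dim E_j=j$ is a
generic quotient of $\Hom(W,\FF^n)$ by~$T_n$. Its dimension is
$\sum_{j=1}^t(k-j)$, and it equals $\Fl(W)$ for $n\ge k-1$. The
stabilizer in $T_n$ of a generic map is trivial if $n\le k$ and
contains elements with arbitrary nonzero determinant if $n>k$.
\end{proposition}

\begin{proof}
Let $T_n$ consist of the lower triangular matrices. On the open set
where $f_1,\ldots,f_t$ are linearly independent, put
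$E_j=\langle f_1,\ldots,f_j\rangle$. This chain is $T_n$-invariant,
and every chain occurs. Given a chain, choose $x_1,\ldots,x_t$ with
$E_j=\langle x_1,\ldots,x_j\rangle$. Lower triangular row operations
bring every column with this chain to
\begin{equation} \label{eq_normal}
f^0=(x_1,\ldots,x_t,0,\ldots,0)^\top,
\end{equation}
so the fibers are single orbits. If $n\le k$, the map $f^0$ is
surjective and has trivial stabilizer. If $n>k$, it is fixed by all
matrices $\operatorname{diag}(1,\ldots,1,\lambda)$.
\end{proof}

\begin{proposition} \label{prop_sp}
Let $B$ be a Borel subgroup of $\Sp_{2n}$.

\textup{(a)} If $k\le n+1$, then $\Fl(W)\times\wedge^2W^*$ is a
generic quotient of $\Hom(W,\FF^{2n})$ by~$B$, and
$\Fl(W)\times\PP(\wedge^2W^*)$ is a generic quotient by
$\FF^\times B$. The latter has dimension $k(k-1)-1$.

\textup{(b)} For every $k\ge2$, the stabilizer in $\FF^\times B$ of a
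generic map lies in~$B$.
\end{proposition}

\begin{proof}
Let $\omega$ be the symplectic form. In suitable coordinates, a map
$\varphi$ is a pair of columns $f,g\in(W^*)^n$, we have
$\varphi^*\omega=\sum f_i\wedge g_i$, and $B$ consists of the
transformations
$$
(f,g)\mapsto\bigl(Af,\,(A^\top)^{-1}(g+Sf)\bigr),
\qquad A\in T_n,\quad S=S^\top .
$$
Let $k\le n+1$, so that $t\ge k-1$. To $\varphi$ we assign the
complete flag defined by $f$ as in Proposition~\ref{prop_gl} and the
form $\varphi^*\omega$. Both are $B$-invariant. Once the flag is
fixed, we can use $A$ to achieve $f=f^0$, see~\eqref{eq_normal}. Then
$\varphi^*\omega$ is the value of the linear map
$$
g\mapsto x_1\wedge g_1+\ldots+x_t\wedge g_t ,
$$
which is onto $\wedge^2W^*$ because $t\ge k-1$. Extending
$x_1,\ldots,x_t$ to a basis of $W^*$, we find that $g$ is in the
kernel exactly when $g_i=\sum_{j\le t}s_{ij}x_j$ for $i\le t$, with
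$s_{ij}=s_{ji}$ (Cartan's lemma). The forms $g_i$ with $i>t$ are
unrestricted; they are present only when $t=k$, and then they too are
combinations of $x_1,\ldots,x_t$. So the kernel is
$\{Sf^0\mid S=S^\top\}$, and the fibers of our map are single
$B$-orbits.

A scalar $\lambda$ preserves the flag and multiplies
$\varphi^*\omega$ by~$\lambda^2$. This gives the rest of~(a). It also
gives~(b), since $\varphi^*\omega\ne0$ for generic $\varphi$ and
$-1\in B$.
\end{proof}

\subsection{Some open orbits}

The three statements of this subsection are well known; for the first
two see~\cite[Lemma~5.4]{AP1} and~\cite{MWZ}.

\begin{lemma} \label{lem_levi}
Let $P$ be a parabolic subgroup of a connected reductive group~$G$,
and let $L$ be a Levi subgroup of~$P$. If a $G$-variety $Z$ is
$L$-spherical, then $G/P\times Z$ is $G$-spherical.
\end{lemma}

\begin{proof}
Let $B_L$ be a Borel subgroup of $L$ and $N^-$ the unipotent radical
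of the opposite parabolic subgroup. The Borel subgroup $B_LN^-$ of
$G$ has an open orbit through $eP\in G/P$. The stabilizer of this
point is~$B_L$, which has an open orbit in~$Z$.
\end{proof}

\begin{corollary} \label{crl_two_flags}
For any $W$-flag varieties $Y_1,Y_2$, the group $\GL(W)$ has an open
orbit in $Y_1\times Y_2\times\PP(W)$ and in
$Y_1\times Y_2\times\PP(W^*)$.
\end{corollary}

\begin{proof}
We may assume that $Y_1=Y_2=\Fl(W)$. A maximal torus has an open
orbit in $\PP(W)$ and in $\PP(W^*)$, so Lemma~\ref{lem_levi} applies
with $P$ a Borel subgroup.
\end{proof}

\begin{lemma} \label{lem_skew}
The modules $\wedge^2W^*\oplus W$ and $\wedge^2W^*\oplus W^*$ are
$\GL(W)$-spherical.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_k$ be coordinates on~$W$. By the Gram--Schmidt
process, an upper triangular change of basis brings a generic
skew-symmetric form to $x_1\wedge x_2+x_3\wedge x_4+\ldots$ This form
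is fixed by the block diagonal matrices whose blocks are upper
triangular elements of $\SL_2$, followed for odd $k$ by an arbitrary
nonzero scalar. The group of these matrices has an open orbit in $W$
and in~$W^*$, since this is so for each block.
\end{proof}

\section{Known results used in the classification} \label{sect_known}

\begin{theorem}[{\cite{Vu}; see also~\cite[\S\,26]{Tim}}]
\label{thm_Vust}
If $H$ is the fixed point subgroup of an involution of a connected
reductive group~$G$, then $G/H$ is $G$-spherical.
\end{theorem}

The next result is a standard consequence of Weyl's dimension
formula. In Table~\ref{tab_small}, $B_G$ is a Borel subgroup of~$G$,
and the subscript $0$ marks the primitive part of an exterior power.

\begin{theorem}[{\cite{AVE}; see also~\cite[\S\,3]{SK}}]
\label{thm_small}
Let $G$ be a connected group with simple Lie algebra and $U$ a
nontrivial simple $G$-module with $\dim U<\dim G$. Up to geometric
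equivalence, $U$ is either the tautological module of $\SL_n$,
$\Sp_{2n}$, or $\SO_n$, or one of the modules in
Table~\textup{\ref{tab_small}}.
\end{theorem}

\begin{table}[ht]
\caption{} \label{tab_small}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $U$ & $\dim U$ & $\dim B_G$\\ \hline
$\SL_n$, $n\ge5$ & $\wedge^2\FF^n$ & $n(n-1)/2$ & $n(n+1)/2-1$\\
\hline
$\SL_n$, $n\ge3$ & $\mathrm S^2\FF^n$ & $n(n+1)/2$ & $n(n+1)/2-1$\\
\hline
$\SL_n$, $n=6,7,8$ & $\wedge^3\FF^n$ & $20,35,56$ & $20,27,35$\\
\hline
$\Sp_{2n}$, $n\ge3$ & $\wedge^2_0\FF^{2n}$ & $2n^2-n-1$ & $n^2+n$\\
\hline
$\Sp_6$ & $\wedge^3_0\FF^6$ & $14$ & $12$\\ \hline
$\Spin_n$, $n=7,9,10,\ldots,14$ & (half-)spin &
$8,16,16,32,32,64,64$ & $12,20,25,30,36,42,49$\\ \hline
$\mathsf G_2,\mathsf F_4,\mathsf E_6,\mathsf E_7$ & smallest &
$7,26,27,56$ & $8,28,42,70$\\ \hline
\end{tabular}
\end{table}

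\begin{corollary} \label{crl_small}
Let $G$ be as above and let $U$ be a nontrivial simple $G$-module
with $\dim B_G\ge2\dim U-4$. Up to geometric equivalence, $U$ is the
tautological module of $\SL_n$, $\Sp_{2n}$, or $\SO_n$, or the spin
module of $\Spin_7$.
\end{corollary}

\begin{proof}
If $\dim U\ge\dim G$, then $\dim U>\dim B_G\ge2\dim U-4$, so
$\dim U=\dim G=3$ and we get~$\SO_3$. In Table~\ref{tab_small} the
inequality holds for $\Spin_7$ only.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}} \label{sect_proof}

Keeping the notation of the theorem, we put
$$
X=\Fl_{\mathbf a}(V),\qquad \mathbf b=(a_1,\ldots,a_{s-1}),\qquad
k=d-a_s\ge2,\qquad W=\FF^k.
$$
Replacing $K$ with $\FF^\times K$ changes neither $K'$, nor the
orbits of a Borel subgroup in~$X$, nor the linear relations among the
differences $\chi_i-\chi_j$. So we assume that $\FF^\times\subset C$.

Fix a Borel subgroup $B\subset K$. Let $K_i$ be the image of $K'$ in
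$\GL(V_i)$. The image of $B$ in $\GL(V_i)$ is
$\widehat B_i=\FF^\times B_i$, where $B_i$ is a Borel subgroup
of~$K_i$. For a $K$-submodule $U\subset V$ we put
$$
c_j(U)=c(B,\Hom(\FF^j,U)).
$$
By~(C2) we have $c_j(U)\le c_j(V)$ and $\sum_ic_j(V_i)\le c_j(V)$.

Suppose that $X$ is $K$-spherical. Then
Proposition~\ref{prop_compare}(b) and Lemma~\ref{lem_frames}(b),
applied to the tuples $(2)$, $(3)$, $(4)$, show that for $s=2$
\begin{equation} \label{eq_gr}
c_2(V)\le3;\qquad c_3(V)\le8\ \text{ if }k\ge3;\qquad
c_4(V)\le15\ \text{ if }k\ge4.
\end{equation}
For $s\ge3$ the tuples $(1,1)$, $(1,2)$, $(1,1,1)$, $(2,2)$ give in
the same way
\begin{equation} \label{eq_fl}
\begin{gathered}
c_2(V)\le2;\qquad c_3(V)\le6\ \text{ if }\mathbf b\ne(1,1);\\
c_3(V)\le5\ \text{ if }s\ge4;\qquad c_4(V)\le11\ \text{ if }a_1\ge2.
\end{gathered}
\end{equation}

\subsection{The structure of $K'$}

\begin{lemma} \label{lem_estimates}
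Let $U\subset V$ be a $K$-submodule.

\textup{(a)} If $U=\FF^n\otimes\FF^p$ with $n\ge p\ge2$, $n\ge3$, and
$K$ acts by operators from $\GL_n\otimes\GL_p$, then $c_2(U)\ge4$.

\textup{(b)} If $U$ is simple of dimension $n\ge3$ and $K'$ preserves
a nondegenerate quadratic form $q$ on~$U$, then $c_2(U)\ge3$.

\textup{(c)} If $U$ is the direct sum of two simple submodules of
dimension $n\ge2$ that are dual as $K'$-modules, then $c_2(U)\ge4$.
\end{lemma}

\begin{proof}
(a) The image of $B$ lies in that of the product of a Borel subgroup
$T_n\subset\GL_n$ and a Borel subgroup of $\SL_p$. As a $T_n$-module,
$\Hom(\FF^2,U)\simeq\Hom(\FF^{2p},\FF^n)$. By (C1) and
Proposition~\ref{prop_gl},
$$
c_2(U)\ge\sum_{j=1}^{\min(n,2p)}(2p-j)-\frac{p(p+1)}2+1 .
$$
For $p=2$ the right-hand side equals~$4$. For $p\ge3$, keeping the
terms with $j\le p$ we get $p^2-p+1\ge7$.

(b) A Borel subgroup of $\SO(U)$ preserves an isotropic line and its
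orthogonal complement. Hence there are coordinates in which
$q=x_1x_n+x_2^2+\ldots+x_{n-1}^2$ and $x_1$ is $B$-semi-invariant.
The pullbacks of $x_1$ and $q$ to $\FF^2$, each taken up to a scalar,
define a $B$-invariant rational map from $\Hom(\FF^2,U)$ to
$\PP^1\times\PP^2$. It is dominant, because every binary quadratic
form is a square modulo a given nonzero linear form. Now use~(C3).

(c) Choose dual coordinates $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ on
the two summands so that $B$ is lower triangular on the first one and
upper triangular on the second one. Then $x_1$, $y_n$, and
$\sum x_iy_i$ are $B$-semi-invariant, and their pullbacks define a
$B$-invariant rational map to $\PP^1\times\PP^1\times\PP^2$. It is
dominant: once $x_1,y_n$ pull back to independent forms,
$x_1y_1+x_ny_n$ can be made to pull back to any binary quadratic
form.
\end{proof}

We say that $K$ is \textit{standard} if
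$K'=K_1\times\ldots\times K_r$ and every $K_i$ is either $\SL(V_i)$
or $\Sp(V_i)$. A summand is called \textit{symplectic} if
$K_i=\Sp(V_i)$ and $\dim V_i\ge4$.

\begin{proposition} \label{prop_structure}
If $X$ is $K$-spherical, then either $K$ is standard or we are in
row~$3$ or~$4$ of Table~\textup{\ref{tab_main}}.
\end{proposition}

\begin{proof}
By \eqref{eq_gr} and~\eqref{eq_fl} we have $c_2(V)\le3$, and by (C1)
and Proposition~\ref{prop_gl} we have $c_2(V_i)\ge1$ for all~$i$. If
$K_i$ has at least two simple factors, then $V_i$ is a tensor
product, and Lemma~\ref{lem_estimates}(a) leaves only
$K_i=\SL_2\otimes\SL_2=\SO_4$. If $K_i$ has one simple factor, then
$3\ge c_2(V_i)\ge2\dim V_i-\dim B_i-1$, and
Corollary~\ref{crl_small} applies.

Suppose that some $K_i$ is $\SO_n$ with $n\ge3$ or
$\Spin_7\subset\SO_8$. Then Lemma~\ref{lem_estimates}(b) forces
$r=1$ and, by~\eqref{eq_fl}, $s=2$. In particular $d\ge2k\ge4$. For
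$\Spin_7$ we have $k=2$, since $\dim\Gr_k(\FF^8)>12=\dim B_1$ for
$k=3,4$. This gives rows 3 and~4.

In the remaining case every $K_i$ is $\SL(V_i)$ or $\Sp(V_i)$. The
algebras $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$ with $n\ge2$ are
simple and pairwise nonisomorphic, and their automorphisms take the
tautological module to itself or to its dual. So if a simple factor
of $K'$ acted nontrivially on two summands, these would be dual
$K'$-modules or isomorphic $K'$-modules of dimension at least~$3$.
The first option contradicts Lemma~\ref{lem_estimates}(c). In the
second one their sum is $V_i\otimes\FF^2$ with $C$ acting on~$\FF^2$,
which contradicts Lemma~\ref{lem_estimates}(a). Thus $K$ is standard.
\end{proof}

\subsection{Necessity of condition~(1)}

Let $K$ be standard and $X$ be $K$-spherical.
Propositions~\ref{prop_gl} and~\ref{prop_sp} give the values in
Table~\ref{tab_c}; the omitted one is not needed. We add them up and
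compare the sums with \eqref{eq_gr} and~\eqref{eq_fl}.

\begin{table}[ht]
\caption{} \label{tab_c}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K_i$ & $\SL_1$ & $\SL_2$ & $\SL_n$, $n\ge3$ & $\Sp_4$ &
$\Sp_{2n}$, $n\ge3$\\ \hline
$c_2(V_i)$ & 1 & 1 & 1 & 1 & 1\\ \hline
$c_3(V_i)$ & 2 & 3 & 3 & 5 & 5\\ \hline
$c_4(V_i)$ & 3 & 5 & 6 & & 11\\ \hline
\end{tabular}
\end{table}

\textit{Case}~1: $s=2$. Here $d\ge2k\ge4$, and $c_2(V)\le3$ gives
$r\le3$. For $k=2$ every standard group with $r\le3$ occurs in one of
rows 1, 2, 5--7, 10, 12--15. Let $k\ge3$, so that $c_3(V)\le8$. If
$r=1$, we are in row 1 or~2. If $r=3$, then no summand is symplectic
(as $5+2+2>8$) and some summand is one-dimensional (as $3+3+3>8$),
which is row~11. If $r=2$, then at most one summand is symplectic. So
we are in row 5, 6, or~8, unless $K'=\Sp_{2n}\times\SL_m$ with
$n,m\ge2$ and $k\ge4$. In that case $n=2$ (as $11+5>15$) and
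$m=d-4\ge4$, which is row~9.

\textit{Case}~2: $s\ge3$, $r\ge2$. From $c_2(V)\le2$ we get $r=2$.
For $\mathbf b=(1,1)$ every standard group with $r=2$ occurs in one
of rows 19, 20, 22, 23. Let $\mathbf b\ne(1,1)$. Then no summand is
symplectic (as $5+2>6$), so $K'=\SL_n\times\SL_m$ with $n\ge m$. If
$m=1$, we are in row~19. If $m\ge2$, then $s=3$ (as $3+3>5$). For
$a_1=1$ this is row~20. For $a_1\ge2$ we get $m=2$ (as $6+6>11$) and
$n=d-2\ge4$, which is row~21.

\textit{Case}~3: $s\ge3$, $r=1$. If we are not in rows 16--18, then
$K'=\Sp_{2n}$ and $k\ge4$, whence $n\ge3$. By
Proposition~\ref{prop_compare}(b), one of the varieties $\Fl(2,2;V)$,
$\Fl(1,1,2;V)$, $\Fl(1,1,1,1;V)$ is spherical. Each of them maps onto
$\Fl(2,2;V)$, so $B_1$ has an open orbit in the latter. Let
$E=\FF^4$. By Lemma~\ref{lem_frames}(c) and
Proposition~\ref{prop_sp}(a), the group $\GL(E)$ has an open orbit in
$\Gr_2(E)\times\Fl(E)\times\wedge^2E^*$, hence in
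$\Gr_2(E^*)\times\Gr_2(E^*)\times\wedge^2E^*$. Represent a point of
the last variety by $\alpha,\beta,\omega\in\wedge^2E^*$, where
$\alpha,\beta$ are decomposable and defined up to scalars. As
$\wedge^4E^*$ is one-dimensional,
$$
\frac{(\alpha\wedge\beta)\,(\omega\wedge\omega)}
{(\alpha\wedge\omega)\,(\beta\wedge\omega)}
$$
is a well-defined $\GL(E)$-invariant rational function. It is nonzero
but vanishes for generic decomposable~$\omega$, so it is not
constant. This is a contradiction.

\subsection{The center, and necessity of condition~(2)}
\label{subsec_center}

In this subsection $K$ is standard. Put
$\widehat B=\widehat B_1\times\ldots\times\widehat B_r\supset B$ and
$$
J=\{i\mid V_i\text{ is symplectic or }\dim V_i\le k\},\qquad
\delta=|J|-\operatorname{rk}\{\chi_i\mid i\in J\}.
$$

\begin{proposition} \label{prop_center}
One has $c_k(V)=c_k(V_1)+\ldots+c_k(V_r)+\delta$. If $\delta=0$ and
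$\widehat B$ has an open orbit in~$X$, then so does~$B$.
\end{proposition}

\begin{proof}
Let $\varphi\in\Hom(W,V)$ be generic and let
$\mathfrak s=\bigoplus\mathfrak s_i$ be its stabilizer in
$\widehat{\mathfrak b}=\bigoplus\widehat{\mathfrak b}_i$. The traces
on the summands, divided by their dimensions, define a surjection
$\tau\colon\widehat{\mathfrak b}\to\FF^r$ with kernel
$\bigoplus\mathfrak b_i\subset\mathfrak b$. By
Propositions~\ref{prop_gl} and~\ref{prop_sp}(b), $\tau(\mathfrak s)$
is spanned by the basis vectors with indices outside~$J$. Further,
$\tau(\mathfrak b)=\tau(\mathfrak c)$, and on $\mathfrak c$ the
components of $\tau$ are the differentials of the~$\chi_i$. Hence
$\widehat{\mathfrak b}\varphi/\mathfrak b\varphi\simeq
\widehat{\mathfrak b}/(\mathfrak b+\mathfrak s)$ has
dimension~$\delta$, which is the first claim. If $\delta=0$, the
orbits of $\varphi$ under $B\times Q_{\mathbf b}$ and
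$\widehat B\times Q_{\mathbf b}$ have the same tangent space, and the
second claim follows from Lemma~\ref{lem_frames}(a).
\end{proof}

\begin{lemma} \label{lem_column}
In all rows of Table~\textup{\ref{tab_main}} other than $3$, $4$,
and~$5$, condition~\textup{(2)} is equivalent to $\delta=0$.
\end{lemma}

\begin{proof}
All the $\chi_i$ restrict to the identity character of
$\FF^\times\subset C$. So the equality $\delta=0$ is automatic for
$|J|\le1$, means $\chi_i\ne\chi_j$ for $J=\{i,j\}$, and means $(*)$
for $|J|=3$. It remains to find~$J$.

In rows 6, 11, and 19--21 the inequalities $a_1\le\ldots\le a_s$
imply $k\le n$. Hence $1\notin J$ if $k\ne n$, and $J$ contains all
indices if $k=n$. The equality $k=n$ means $n=m=k$ in row~6, $s=n+1$
in row~19, $n=1+a_2$ in row~20, and $\mathbf a=(2,2,2)$ in row~21. In
row~11 with $k<n$, the set $J$ is $\{2,3\}$ if $m\le k$ and $\{3\}$
otherwise. In row~9 we have $m\ge2k-4\ge k$, so $2\in J$ only for
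$k=m=4$. In the other rows either $r=1$ or $k$ is a given number, and
the fourth column repeats the definition of~$J$.
\end{proof}

Now let $X$ be $K$-spherical. Rows 3--5 impose nothing on~$C$. In the
other rows we must show that $\delta=0$, and we may assume that
$|J|\ge2$.

In rows 6, 7, 9, and~10, each of the two summands then carries a
nonzero $K'$-invariant alternating $k$-form, namely the determinant
or the symplectic form. Pull both forms back to $V$ and restrict them
to a variable subspace in $X=\Gr_k(V)$. Their ratio is a
$K'$-invariant rational function on~$X$, which is nonconstant because
dilations of $V_1$ rescale it. If $\chi_1=\chi_2$, this function is
$K$-invariant, which is impossible. So $\delta=0$.

In the remaining rows we have
$\sum_ic_k(V_i)=\dim Q_{\mathbf b}-1$, see Table~\ref{tab_equal}.
Hence $\delta=0$ by Proposition~\ref{prop_center} and
Lemma~\ref{lem_frames}(b). Two entries of that table need a comment.
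In row~20 we use $n=k$ and $m=a_3\ge k-1$. In row~11 we assume
$m\ge k-1$. This is no loss: if $m<k-1$, then $k<n$, and
Proposition~\ref{prop_compare}(b) allows us to replace $k$ with
$m+1$, which does not change $J=\{2,3\}$.

\begin{table}[ht]
\caption{} \label{tab_equal}
\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Row & 8 & 11 & 12--15 & 19 & 20 & 21 & 22, 23\\ \hline
$\sum_ic_k(V_i)$ & $5+3$ & $2\binom k2+(k-1)$ & $1+1+1$ &
$\binom k2+(k-1)$ & $2\binom k2$ & $6+5$ & $1+1$\\ \hline
$\dim Q_{\mathbf b}$ & $9$ & $k^2$ & $4$ & $\binom{k+1}2$ &
$k^2-k+1$ & $12$ & $3$\\ \hline
\end{tabular}
\end{table}

\subsection{Completion of the proof}

Assume that conditions (1) and~(2) hold; we show that $X$ is
$K$-spherical. In Cases 1--3 below it is enough to find an open orbit
of~$\widehat B$, by Lemma~\ref{lem_column} and
Proposition~\ref{prop_center}. We denote by $Y_i$ the generic
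quotient of $\Hom(W,V_i)$ by $\widehat B_i$ given by
Proposition~\ref{prop_gl} or~\ref{prop_sp}(a). When all the $Y_i$ are
defined, Lemma~\ref{lem_frames}(c) reduces our task to finding an
open $\GL(W)$-orbit in
$$
Y=\Fl_{\mathbf b}(W)\times Y_1\times\ldots\times Y_r .
$$

\textit{Case}~1: rows 1, 6--8, 10--16, 18--20, 22, 23. For a
nonsymplectic summand, $Y_i$ is a $W$-flag variety, and it equals
$\PP(W^*)$ if $\dim V_i=1$ or $k=2$. Symplectic summands occur here
only for $k\le3$. For them $Y_i=\PP(W)$ if $k=2$, and
$Y_i=\Fl(W)\times\PP(\wedge^2W^*)\simeq\Fl(W)\times\PP(W)$ if $k=3$.
Thus $Y$ is a product of at most two $W$-flag varieties in rows 1, 6,
7, 10,~16. In the other rows it is a product of two $W$-flag
varieties and one of the spaces $\PP(W)$, $\PP(W^*)$. So
Corollary~\ref{crl_two_flags} applies.

\textit{Case}~2: row~21. Here
$Y=\Gr_{a_1}(W)\times\Fl(W)\times\Fl(1,1;W^*)$, so we need
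$\Gr_{a_1}(W)\times\Fl(1,1;W^*)$ to be $\GL(W)$-spherical. By
Lemma~\ref{lem_levi} it suffices that $\Fl(1,1;W^*)$ be spherical for
$\GL_{a_1}\times\GL_{a_2}$. This was shown in Case~1 (row~20).

\textit{Case}~3: row~9. As $m\ge k$, we have $Y_2=\Fl(W)$. By
Lemma~\ref{lem_frames}(a) we need an open orbit of
$\widehat B_1\times\GL(W)$ in $\Hom(W,V_1)\times\Fl(W)$.
Equivalently, we need an open orbit of $\widehat B_1\times B_W$ in
$\Hom(W,V_1)\simeq\Hom(V_1^*,W^*)$, where $B_W$ is a Borel subgroup
of $\GL(W)$. By Proposition~\ref{prop_gl} with $V_1^*$ in place
of~$W$, a generic quotient of this space by $B_W$ is $\Fl(V_1)$. It
is $\Sp_4$-spherical by Case~1 (row~18).

\textit{Case}~4: rows 2, 5, 17. Here $K'=\Sp_{2n}$, and the
inequalities $a_1\le\ldots\le a_s$ give $k\le n$. Apply
Lemma~\ref{lem_frames}(c) and Proposition~\ref{prop_sp}(a) to a Borel
subgroup of~$K'$. They show that $X$ is $K'$-spherical provided that
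the variety $\wedge^2W^*$, $\wedge^2W^*\times W^*$, or
$\wedge^2W^*\times\PP(W)$, respectively, is $\GL(W)$-spherical. This
holds by Lemma~\ref{lem_skew}.

\textit{Case}~5: row~3. The nondegenerate subspaces form an open
$\SO_n$-orbit in $\Gr_k(\FF^n)$. It is the symmetric space
$\SO_n/\mathrm S(\mathrm O_k\times\mathrm O_{n-k})$, and
Theorem~\ref{thm_Vust} applies.

\textit{Case}~6: row~4. Let $Z=\Spin_7/P\subset\PP(V)$ be the orbit
of the highest weight line. The group $P$ is the stabilizer of a
three-dimensional isotropic subspace $E\subset\FF^7$, and a Levi
subgroup $L\subset P$ acts on the open cell of $Z$ as $\GL(E)$ acts
on $\wedge^2E^*\oplus E^*$. (This module also appears in~\cite{BG}.)
By Lemma~\ref{lem_skew}, $Z$ is $L$-spherical, and by
Lemma~\ref{lem_levi}, $Z\times Z$ is $\Spin_7$-spherical. Since
$\dim Z=6$, the variety $Z$ is a hypersurface in $\PP(V)=\PP^7$,
namely the invariant quadric. A generic line meets it in two points.
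Hence the equivariant rational map from $Z\times Z$ to $\Gr_2(V)$
taking two points to their span is dominant, and $\Gr_2(V)$ is
spherical.

All rows have been considered, and Theorem~\ref{thm_main} is proved.
\qed

\end{document}
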